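\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\uu}{\mathfrak{u}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\sdim}{sdim}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lv}{lv}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
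\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}

\title{The finite-dimensional representations of $F(4)$ and $G(3)$\\
from a sum formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Martirosyan's theorems on the finite-dimensional
representations of the Lie superalgebras $F(4)$ and $G(3)$. They comprise the
classification of blocks by quivers with relations, the character and
superdimension formulae, and the analogue of the Borel--Weil--Bott theorem.
We deduce them, for both superalgebras and all blocks at once, from
positivity in a Jantzen sum formula, which we prove by a trace computation.
\end{abstract}

\section{Introduction}

Kac asked for the characters and superdimensions of the simple
finite-dimensional modules over a classical Lie superalgebra, and for a list
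of its indecomposable modules. Manin asked for a super version of the
Borel--Weil--Bott theorem. For $F(4)$ and $G(3)$ these questions were answered
by L.~Martirosyan \cite{Ma}, the last one for dominant weights. The blocks of
$G(3)$ had been described earlier by J.~Germoni \cite{Ge}.

The proof in \cite{Ma} starts from Penkov's character formula for generic
weights and a computer calculation of their superdimensions. It reaches the
other weights by several inductions with translation functors, examining the
weights near each wall separately. Y.~Su and R.~B.~Zhang \cite{SZ} obtained
the characters in another way. They determine the submodule lattices of the
parabolic Verma modules by finding primitive vectors, and then deduce the
Jantzen filtrations.

We work with the modules of \cite{SZ}, but argue in the opposite direction.
The Jantzen sums of two neighbouring weights of a block add up to the
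character of a parabolic Verma module, apart from explicit terms. Since both
sums are characters of modules, this forces the composition factors
(Theorem~\ref{decomp}), and the main results follow from these. No translation
functors, odd reflections, generic character formula, search for primitive
vectors or computer calculations are needed. The walls enter only through the
sign of one polynomial. We do not need Kac's list of dominant weights either,
since the argument produces it.

The multiplicities in Theorem~\ref{decomp} are known from \cite{SZ}; it is the
proof that is different. Reading off multiplicities from a sum formula is
Jantzen's method, which has been used for Lie superalgebras in, for example,
\cite{CW,Mu2}. The sum formula that we need is a case of the determinant
formula of Y.~Oshima and M.~Yamazaki \cite{OY}, which extends that of Jantzen
\cite{Ja}. We prove it in Section~\ref{sec:sum} by applying Freudenthal's trace
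argument \cite{Fr} to the logarithmic derivative of the contravariant form.
The general facts on Lie superalgebras that we quote are collected in
Section~\ref{sec:quoted}.

\section{Main results}

Let $\g=F(4)$ or $G(3)$ over $\C$, with its distinguished Borel subalgebra,
Weyl vector $\rho$ and Weyl group $W$. We write $L_\lambda$ for the simple
module of highest weight $\lambda$, and call $\lambda$ \emph{dominant} if
$\dim L_\lambda<\infty$. It is \emph{atypical} if $\lambda+\rho$ is orthogonal
to an isotropic root. Let $\F$ be the category of finite-dimensional modules
in which each weight space has the parity of its weight
(Section~\ref{sec:roots}). Its summands with a fixed generalized central
character are called \emph{blocks}. The results of this section are those of
\cite[Section~2]{Ma} on $F(4)$ and $G(3)$, with the corrections explained in
Remark~\ref{correction}.

\subsection{Classification of blocks}

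Put $\g_x=\fsl(3)$ for $F(4)$ and $\g_x=\fsl(2)$ for $G(3)$. Let $\rho_l$ be
the Weyl vector of $\g_x$ and $\omega_i$ its fundamental weights.

\begin{theorem}\label{blocks}
(1) The atypical blocks $\F^{(a,b)}$ of $F(4)$ are indexed by the
$\fsl(3)$-weights $\mu$ with $\mu+\rho_l=a\omega_1+b\omega_2$, where
$b\in\Z_{>0}$ and $a-b\in3\Z_{\ge0}$. The atypical blocks $\F^a$ of $G(3)$
are indexed by the $\fsl(2)$-weights $\mu$ with $\mu+\rho_l=a\omega_1$, where
$a$ is positive and odd.

(2) Call the blocks $\F^{(a,a)}$ and $\F^a$ \emph{symmetric}. The
$\Ext^1$-quiver of an atypical block is obtained from a tree by replacing each
edge with two opposite arrows. For a symmetric block the tree is
\[
D_\infty:\qquad
\begin{array}{ccccccccc}
 & & \lambda_2\\
 & & |\\
\lambda_1&-&\lambda_0&-&\lambda_3&-&\lambda_4&-&\cdots
\end{array}
\]
and for a non-symmetric block it is
\[
A_\infty^\infty:\qquad
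\cdots-\lambda_2^{-}-\lambda_1^{-}-\lambda_0-\lambda_1^{+}-\lambda_2^{+}-\cdots .
\]

(3) Two atypical blocks are equivalent if and only if they have the same tree.
So there are two equivalence classes for $F(4)$ and one for $G(3)$.
\end{theorem}

The vertices are given explicitly in \eqref{names}. The end vertices
$\lambda_1,\lambda_2$ of $D_\infty$ are called \emph{special}. Of the two,
$\lambda_1$ is the lower weight.

\subsection{Character and superdimension formulae}

\begin{theorem}\label{sdim}
Let $\lambda$ be a dominant weight in the atypical block indexed by $\mu$. Then
\[
\sdim L_\lambda=
\begin{cases}
\dim L_\mu(\g_x)&\text{if $\lambda$ is special},\\
\pm2\dim L_\mu(\g_x)&\text{otherwise}.
\end{cases}
\]
Typical simple modules in $\F$ have superdimension zero. Thus the
Kac--Wakimoto conjecture \cite{KW} holds for $\g$.
\end{theorem}

The sign is given in \eqref{sign}. Denote the Weyl denominator by
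\[
R=\prod_{\gamma\in\Delta_0^+}(e^{\gamma/2}-e^{-\gamma/2})\Big/
\prod_{\gamma\in\Delta_1^+}(e^{\gamma/2}+e^{-\gamma/2}).
\]

\begin{theorem}\label{char}
Let $\lambda$ be dominant and let $\alpha$ be a positive isotropic root
orthogonal to $\lambda+\rho$. Then
\[
\ch L_\lambda=\frac1R\sum_{w\in W}\sgn(w)\,
w\Big(\frac{e^{\lambda+\rho}\,u_\lambda}{1+e^{-\alpha}}\Big),
\qquad
u_\lambda=
\begin{cases}
1&\text{if $\lambda$ is not special},\\
\frac12(2+e^{-\alpha})&\text{if }\lambda=\lambda_2,\\
\frac12&\text{if }\lambda=\lambda_1.
\end{cases}
\]
\end{theorem}

\subsection{Analogue of the Borel--Weil--Bott theorem}

Let $G$ be the simply connected supergroup of $\g$ and $B$ its distinguished
Borel subgroup. Let $\OO_\lambda$ be the line bundle on $G/B$ induced from the
character $\lambda$, and put $\Gamma_i(\lambda)=H^i(G/B,\OO_\lambda^*)^*$.

\begin{theorem}\label{bwb}
Let $\lambda$ be dominant and atypical. Then $\Gamma_i(\lambda)=0$ for $i>1$.
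The composition factors of $\Gamma_0(\lambda)$ and $\Gamma_1(\lambda)$ have
multiplicity one and are as follows, where $\lambda'$ is the neighbour of
$\lambda$ in the direction of $\lambda_0$.
\[
\begin{array}{l|c|c}
\lambda&\Gamma_0(\lambda)&\Gamma_1(\lambda)\\ \hline
\lambda_1\text{ in }D_\infty&L_{\lambda_1}&L_{\lambda_2}\\
\lambda_2\text{ in }D_\infty&L_{\lambda_2}&L_{\lambda_1}\\
\lambda_0\text{ in }D_\infty&L_{\lambda_0},\ L_{\lambda_1},\ L_{\lambda_2}&\text{none}\\
\lambda_0\text{ in }A_\infty^\infty&L_{\lambda_0}&L_{\lambda_0}\\
\text{any other vertex}&L_\lambda,\ L_{\lambda'}&\text{none}
\end{array}
\]
\end{theorem}

\subsection{The indecomposable modules}

\begin{theorem}\label{relations}
An atypical block is equivalent to the category of finite-dimensional
representations of its quiver with the following relations:
\begin{itemize}
\item[(i)] a path $u\to v\to w$ is zero if $w\ne u$;
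\item[(ii)] for each vertex $u$, all paths $u\to v\to u$ are equal.
\end{itemize}
Its indecomposable modules are the simple modules, their projective covers,
and two modules for each non-simple positive root of the tree. In particular
the block is tame.
\end{theorem}

These relations define the zigzag algebra of \cite{HK}. For $A_\infty^\infty$,
changing the sign of every second rightward arrow puts them in the form
$d^+d^-+d^-d^+=(d^\pm)^2=0$ used in \cite{Ma}. Tameness is the part of
Germoni's conjecture that concerns $F(4)$ and $G(3)$.

\section{Preliminaries}

\subsection{Description of $F(4)$ and $G(3)$}\label{sec:roots}

We use the root data of \cite{Ka}. We have $\g_{\bar0}=\kk\oplus\fsl(2)$. Let
$\theta$ be the positive root of $\fsl(2)$ and $s$ its reflection. Then
$W=W_\kk\times\{1,s\}$ and $-s\in W_\kk$. In both cases below $\delta$ is
orthogonal to the $\e_i$.

For $F(4)$, $\kk=\mathfrak{so}(7)$, the vectors $\e_1,\e_2,\e_3$ are
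orthonormal, $(\delta,\delta)=-3$, and
\begin{gather*}
\Delta_\kk^+=\{\e_i,\ \e_i\pm\e_j\ (i<j)\},\qquad\theta=\delta,\\
\Delta_1^+=\{\tfrac12(\pm\e_1\pm\e_2\pm\e_3+\delta)\},\qquad
\rho=\tfrac12(5\e_1+3\e_2+\e_3-3\delta).
\end{gather*}

For $G(3)$, $\kk=G_2$, $\e_1+\e_2+\e_3=0$, $(\e_i,\e_i)=2=-(\delta,\delta)$,
$(\e_i,\e_j)=-1$ for $i\ne j$, and
\begin{gather*}
\Delta_\kk^+=\{\e_1,\ \e_2,\ -\e_3,\ \e_2-\e_1,\ \e_1-\e_3,\ \e_2-\e_3\},
\qquad\theta=2\delta,\\
\Delta_1^+=\{\delta,\ \delta\pm\e_i\},\qquad
\rho=2\e_1+3\e_2-\tfrac52\delta.
\end{gather*}

Put $N=|\Delta_1^+|$, so $N=8$ or $7$. The \emph{level} of a weight is
$\lv(\nu)=2(\nu,\theta)/(\theta,\theta)$. Positive odd roots have level $1$,
and $\lv(\rho)=1-N/2$. Let $\Lambda$ be the weight lattice of $\g_{\bar0}$.
The \emph{parity} of $\lambda\in\Lambda$ is $\lv(\lambda)$ modulo $2$. The
levels of the elements of $\rho+\Lambda$ form the set $\LL=\Z$ for $F(4)$ and
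$\LL=\frac12+\Z$ for $G(3)$.

\subsection{Parabolic Verma modules}

Let $\q=(\kk+\h)\oplus\uu$, where $\h$ is the Cartan subalgebra and $\uu$ has
the roots $\Delta_\uu=\Delta_1^+\cup\{\theta\}$. Let $\PP$ be the set of
$\nu\in\rho+\Lambda$ that are strictly dominant for $\kk$. For $\nu\in\PP$ let
$V$ be the simple $(\kk+\h)$-module of highest weight $\nu-\rho$, and put
\[
M(\nu)=U(\g)\otimes_{U(\q)}V,\qquad L(\nu)=L_{\nu-\rho},\qquad
\ell(\nu)=\ch L(\nu).
\]
We call $\nu\in\PP$ atypical if it is orthogonal to an isotropic root. The
module $M(\nu)$ lies in the category $\OO$ of $\g_{\bar0}$, so it has finite
length. Its composition factors are of the form $L(\nu')$ with $\nu'\in\PP$.
The characters $\ell(\nu)$ are linearly independent. We write $f\ge f'$ if
$f-f'$ is a finite, possibly empty, sum of them.

Put $\Alt=\sum_{w\in W_\kk}\sgn(w)\,w$. For $\nu\in\rho+\Lambda$ and a
positive isotropic root $\alpha$ define
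\[
m(\nu)=\frac1R\Alt(e^\nu),\qquad
X(\nu,\alpha)=\frac1R\Alt\Big(\frac{e^\nu}{1+e^{-\alpha}}\Big)
=\sum_{n\ge0}(-1)^n\,m(\nu-n\alpha).
\]
We identify these rational functions with their expansions in the
$e^{-\gamma}$, $\gamma>0$; the group $W$ acts on them as rational functions.
Weyl's formula for $\kk$ gives $\ch M(\nu)=m(\nu)$ for $\nu\in\PP$. From
$sR=-R$ and $\frac1{1+z}+\frac1{1+z^{-1}}=1$ we get
\begin{equation}\label{reflect}
sX(\nu,\alpha)=X(s\nu,-s\alpha)-m(s\nu).
\end{equation}
Here $-s\alpha=\theta-\alpha$ is again a positive isotropic root. Finally put
\[
E(\nu)=m(\nu)-m(s\nu)=\frac1R\sum_{w\in W}\sgn(w)\,e^{w\nu}.
\]

\subsection{General results}\label{sec:quoted}

The associative algebra $U(\g)$ has an anti-involution $\tau$ which fixes $\h$
pointwise and exchanges $\g_\gamma$ with $\g_{-\gamma}$. It defines
contravariant forms on highest weight modules, and a duality on $\F$ that
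preserves characters \cite{Mu}. We also use three results, each known for
basic classical Lie superalgebras in general.

\begin{itemize}
\item[(A)] \emph{Central characters} \cite[Chapter~13]{Mu}. If $\nu$ is
orthogonal to an isotropic root $\alpha$, then $L(\nu')$ has the central
character of $L(\nu)$ if and only if $\nu'\in W(\nu+\C\alpha)$. For typical
$\nu$ the condition is $\nu'\in W\nu$.

\item[(B)] \emph{Geometric induction} (\cite{Pe}, \cite[Lemma~2]{GS1},
\cite[Section~2]{GS2}). The modules $\Gamma_i(\lambda)$ are
finite-dimensional, and $\sum_i(-1)^i\ch\Gamma_i(\lambda)=E(\lambda+\rho)$.
By Frobenius reciprocity, $\Gamma_0(\lambda)$ is the largest
finite-dimensional quotient of the Verma module of highest weight $\lambda$.

\item[(C)] \emph{Projective modules} (\cite{Se}, \cite[Theorem~1]{GS2}). Each
$L_\lambda$ in $\F$ has a projective cover $P_\lambda$, and projective and
injective objects of $\F$ coincide. If $[E(\nu):L_\lambda]$ is the coefficient
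of $\ch L_\lambda$ in $E(\nu)$, then
\[
\ch P_\lambda=\sum_{\nu\in\PP,\ \lv(\nu)>0}[E(\nu):L_\lambda]\,E(\nu).
\]
\end{itemize}

By (B), only finite-dimensional simple modules occur in $E(\nu)$ with non-zero
coefficient. Result (C) is used only in Section~\ref{sec:ind}.

\section{Atypical weights and blocks}\label{sec:weights}

Fix the isotropic root $\beta=\frac12(\e_1+\e_2+\e_3+\delta)$ for $F(4)$ and
$\beta=\e_1+\e_2+\delta$ for $G(3)$. The roots of $\kk$ orthogonal to $\beta$
form the root system of $\g_x$, and they span $\{\beta,\delta\}^\perp$. We
define a \emph{core} $\kappa$, and a monic polynomial $p_\kappa$ of degree
$N-2$, as follows.

For $F(4)$, a core is $\kappa=\sum k_i\e_i$ with integers $k_1>k_2>k_3$ of sum
zero, and
\[
p_\kappa(c)=\prod_{i=1}^3(c-k_i)(c+2k_i).
\]
Here $\kappa=a\omega_1+b\omega_2$ with $a=k_1-k_2$ and $b=k_2-k_3$. As
$a-b=-3k_2$, cores correspond to pairs of positive integers with
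$a\equiv b\pmod3$. Let $\kappa^*=b\omega_1+a\omega_2$.

For $G(3)$, a core is $\kappa=a\omega_1=\frac a2(\e_2-\e_1)$ with $a$ positive
and odd. We put $\kappa^*=\kappa$ and
\[
p_\kappa(c)=c\,\big(c^2-\tfrac14a^2\big)\big(c^2-\tfrac94a^2\big).
\]

Call $\kappa$ \emph{symmetric} if $\kappa^*=\kappa$. Let
$d_\kappa=\dim L_{\kappa-\rho_l}(\g_x)$, which is $ab(a+b)/2$ or $a$. Let
$D(\nu)=\prod_{\gamma\in\Delta_\kk^+}(\nu,\gamma)/(\rho,\gamma)$ be Weyl's
dimension polynomial for $\kk$. Substituting the roots gives
$D(\kappa+c\beta)=d_\kappa p_\kappa(c)/360$ for $F(4)$ and
$d_\kappa p_\kappa(c)/60$ for $G(3)$. In both cases
\begin{equation}\label{weyl}
D(\kappa+c\beta)=\frac{2d_\kappa}{(N-2)!}\,p_\kappa(c).
\end{equation}

Let $C_\kappa=\{c\in\LL\mid p_\kappa(c)\ne0\}$. It contains $0$ exactly when
$\kappa$ is not symmetric. For $c\in C_\kappa$ there is a unique $w\in W_\kk$
with $w(\kappa+c\beta)\in\PP$, and $\sgn(w)=\sgn p_\kappa(c)$ by \eqref{weyl}.
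Put
\[
\nu_\kappa(c)=w(\kappa+c\beta),\qquad\alpha_\kappa(c)=w\beta,\qquad
\sigma_\kappa(c)=(-1)^{\lceil c\rceil-1}\sgn p_\kappa(c).
\]
The weight $\nu_\kappa(c)$ has level $c$.

\begin{lemma}\label{lines}
(1) The map $(\kappa,c)\mapsto(\nu_\kappa(c),\alpha_\kappa(c))$ is a bijection
onto the set of pairs $(\nu,\alpha)$, where $\nu\in\PP$ and $\alpha$ is a
positive isotropic root orthogonal to $\nu$. The involution
$(\nu,\alpha)\mapsto(s\nu,-s\alpha)$ corresponds to
$(\kappa,c)\mapsto(\kappa^*,-c)$.

(2) For atypical $\nu\in\PP$ the root $\alpha$ is unique if $\lv(\nu)\ne0$. If
$\lv(\nu)=0$ there are two such roots, $\alpha$ and $-s\alpha$.
\end{lemma}

\begin{proof}
(1) The group $W_\kk$ is transitive on positive isotropic roots, and the
stabilizer of $\beta$ is the Weyl group of $\g_x$. Hence $(\nu,\alpha)$ is
$W_\kk$-conjugate to exactly one pair $(\kappa+c\beta,\beta)$ with
$\kappa\in\{\beta,\delta\}^\perp$ strictly dominant for $\g_x$. The condition
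$\kappa+c\beta\in\rho+\Lambda$ says that $c\in\LL$ and $\kappa$ is a core.
Regularity for $\kk$ says that $p_\kappa(c)\ne0$. Since $-s\in W_\kk$, the
pair $(s\nu,-s\alpha)$ is conjugate to $(-\nu,\alpha)$, hence to
$(-\kappa-c\beta,\beta)$, and hence to $(\kappa^*-c\beta,\beta)$.

(2) If $\alpha\ne\alpha'$ are both orthogonal to $\nu$, then $\alpha-\alpha'$
is not proportional to a root of $\kk$. From the lists of roots, $\g=F(4)$ and
$\alpha'=\theta-\alpha$. This root is orthogonal to $\nu$ if and only if
$\lv(\nu)=0$.
\end{proof}

By (A) and Lemma~\ref{lines}, the central characters of atypical elements of
$\PP$ correspond to the sets $\{\kappa,\kappa^*\}$. The elements with a given
central character are all the $\nu_\kappa(c)$ and $\nu_{\kappa^*}(c)$.

Write $X_\kappa(c)=X(\nu_\kappa(c),\alpha_\kappa(c))$. The next lemma accounts
for all the walls.

\begin{lemma}\label{walls}
We have $\sigma_{\kappa^*}(-c)=\sigma_\kappa(c)$. If $c'<c$ are consecutive
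elements of $C_\kappa$, then
\[
m(\nu_\kappa(c))=
\begin{cases}
X_\kappa(c)-X_\kappa(c')&\text{if }c'<0<c,\\
X_\kappa(c)+X_\kappa(c')&\text{otherwise}.
\end{cases}
\]
\end{lemma}

\begin{proof}
The first claim follows from $p_{\kappa^*}(-c)=(-1)^Np_\kappa(c)$. Since
$m(w\nu)=\sgn(w)m(\nu)$ for $w\in W_\kk$, the series defining $X$ becomes
\[
X_\kappa(c)=\sum_{r\in C_\kappa,\ r\le c}
\sigma_\kappa(c)\,\sigma_\kappa(r)\,m(\nu_\kappa(r)).
\]
Thus $X_\kappa(c)=m(\nu_\kappa(c))+\sigma_\kappa(c)\sigma_\kappa(c')X_\kappa(c')$.
If $c'<0<c$, then $\kappa$ is symmetric and $c'=-c$, so the two signs agree.

The non-zero roots of $p_\kappa$ lie in $\LL$ and are simple. For $F(4)$ this
holds because $k_i+2k_j=k_j-k_l\ne0$ when $\{i,j,l\}=\{1,2,3\}$. So in the
remaining case $p_\kappa$ changes sign exactly $c-c'-1$ times between $c'$ and
$c$, and $\sigma_\kappa(c')=-\sigma_\kappa(c)$.
\end{proof}

\section{The sum formula}\label{sec:sum}

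Fix $\nu\in\PP$ and put $\nu_t=\nu+t\delta$, where $t$ is an indeterminate.
Since $\delta$ is a character of $\q$, the module $M(\nu_t)$ is defined on the
space $U(\uu^-)\otimes V\otimes\C[t]$, where $\uu^-$ is opposite to $\uu$. In a
weight basis of $U(\uu^-)\otimes V$, elements of $\g$ act by matrices
polynomial in $t$, and negative root vectors act by constant matrices. Let $S$
be the Gram matrix of the contravariant form, normalized to be $1$ on the
highest weight vector. It is constant on $V$.

Let $M^k\subset M(\nu)$ be the specialization at $t=0$ of the submodule of
vectors whose pairings with all of $M(\nu_t)$ are divisible by $t^k$. This is
the Jantzen filtration. The \emph{Jantzen sum} is
$J(\nu)=\sum_{k\ge1}\ch M^k$.

\begin{theorem}\label{sum}
The sum $J(\nu)$ is finite, and
\[
J(\nu)=\sum_\alpha\big(m(\nu)-X(\nu,\alpha)\big)+
\begin{cases}
m(s\nu)&\text{if }\lv(\nu)>0,\\
0&\text{if }\lv(\nu)\le0,
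\end{cases}
\]
where $\alpha$ runs over the positive isotropic roots orthogonal to $\nu$.
\end{theorem}

\begin{proof}
We work over $\C(t)$, and a prime denotes $d/dt$. For a positive root $\gamma$
put $\pi_\gamma=1$ if it is even and $\pi_\gamma=-1$ if it is odd. Choose
$x_\gamma\in\g_\gamma$ and $y_\gamma\in\g_{-\gamma}$ so that
$x_\gamma y_\gamma-\pi_\gamma y_\gamma x_\gamma$ acts on vectors of weight
$\xi$ by $(\gamma,\xi)$. The Casimir element gives, on the weight space $\xi$
of $M(\nu_t)$,
\begin{equation}\label{casimir}
(\nu_t,\nu_t)=(\xi+\rho,\xi+\rho)+2\sum_{\gamma>0}y_\gamma x_\gamma .
\end{equation}
For $\eta\in\h^*$ of positive level, comparing coefficients of $t$ shows that
\begin{equation}\label{generic}
(\nu_t,\nu_t)\ne(\nu_t-\eta,\nu_t-\eta).
\end{equation}
So there are no singular vectors outside $V$. Hence $M(\nu_t)$ is simple over
$\C(t)$ and $S$ is invertible. It follows that $\bigcap M^k=0$, and the
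filtration is finite because $M(\nu)$ has finite length.

For an operator $Z$ of weight zero put $\Tr(Z)=\sum_\xi\tr(Z|_\xi)\,e^\xi$,
using the ordinary trace on each weight space. Let $A=S^{-1}S'$ and
$\Phi=\Tr(A)$. The coefficients of $\Phi$ are the logarithmic derivatives of
the Gram determinants. By the Smith normal form, the order at $t=0$ of such a
determinant is the corresponding coefficient of $J(\nu)$. So $J(\nu)$ is
obtained from $\Phi$ by taking the residue of each coefficient at $t=0$ and
putting $t=0$ in the exponents. It remains to compute $\Phi$.

Define operators $\partial_\gamma e^\xi=(\gamma,\xi)e^\xi$ and
$\Box e^\xi=(\xi,\xi)e^\xi$. Fix $\gamma>0$ and drop it from the notation
$x_\gamma,y_\gamma,\pi_\gamma$. Contravariance says that
$\tau(x)^{\mathsf T}S=Sx$, and the matrix $\tau(x)$ is constant.
Differentiating this relation and the commutation relation, we get
\[
xA=Ax+x',\qquad x'y-\pi yx'=(\gamma,\delta).
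\]
For operators $Z_\pm$ of weights $\pm\gamma$ we have
$\Tr(Z_-Z_+)=e^{-\gamma}\Tr(Z_+Z_-)$. Therefore
\[
\Tr(x'y)=\frac{(\gamma,\delta)\Tr(1)}{1-\pi e^{-\gamma}},\qquad
\Tr(Ayx)=e^{-\gamma}\big(\pi\Tr(Ayx)+\partial_\gamma\Phi+\Tr(x'y)\big).
\]
Solve the second equation for $\Tr(Ayx)$. Then multiply \eqref{casimir} by $A$
and apply $\Tr$. The result is
\begin{equation}\label{pde}
\begin{split}
(\nu_t,\nu_t)\Phi={}&\Big(\Box+2\partial_\rho+(\rho,\rho)
+2\sum_{\gamma>0}\frac{e^{-\gamma}}{1-\pi_\gamma e^{-\gamma}}\,
\partial_\gamma\Big)\Phi\\
&+2\sum_{\gamma\in\Delta_\uu}
\frac{(\gamma,\delta)\,e^{-\gamma}}{(1-\pi_\gamma e^{-\gamma})^2}\,\Tr(1).
\end{split}
\end{equation}

We have $\Box R=(\rho,\rho)R$. Indeed, the trivial character is a locally
finite combination of Verma characters $e^\xi/R$, and $(\xi,\xi)=(\rho,\rho)$
for these by the Casimir element. Since
$R=e^\rho\prod_{\gamma>0}(1-\pi_\gamma e^{-\gamma})^{\pi_\gamma}$, the Leibniz
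rule now shows that the first term on the right of \eqref{pde} is
$R^{-1}\Box(R\Phi)$. Also $R\Tr(1)=\Alt(e^{\nu_t})$, and $\Delta_\uu$ is
$W_\kk$-stable. Hence
\[
\big((\nu_t,\nu_t)-\Box\big)(R\Phi)
=\sum_{\gamma\in\Delta_\uu}\sum_{n\ge1}
2n\,\pi_\gamma^{n-1}(\gamma,\delta)\Alt(e^{\nu_t-n\gamma}).
\]
As $A$ vanishes on $V$, the series $R\Phi$ involves only exponents
$\nu_t-\eta$ with $\lv(\eta)>0$. By \eqref{generic} we may divide term by
term:
\[
R\Phi=\sum_{\gamma\in\Delta_\uu}\sum_{n\ge1}\pi_\gamma^{n-1}\,
\frac{2(\gamma,\delta)}{2(\nu+t\delta,\gamma)-n(\gamma,\gamma)}\,
\Alt(e^{\nu_t-n\gamma}).
\]
Taking residues, $J(\nu)$ is the sum of $\pi_\gamma^{n-1}m(\nu-n\gamma)$ over
all $\gamma\in\Delta_\uu$ and $n\ge1$ with $2(\nu,\gamma)=n(\gamma,\gamma)$.

An isotropic root $\alpha$ orthogonal to $\nu$ occurs with every $n$, and
contributes $m(\nu)-X(\nu,\alpha)$. The root $\delta$ occurs only when
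$\lv(\nu)>0$, with $n=\lv(\nu)$ for $F(4)$ and with the odd number
$n=2\lv(\nu)$ for $G(3)$. It contributes $m(s\nu)$. The root $2\delta$ of
$G(3)$ does not occur, since $\lv(\nu)\notin\Z$.
\end{proof}

Since $M^1$ is the maximal submodule of $M(\nu)$ and contains every $M^k$
with $k\ge1$,
\begin{equation}\label{pos}
m(\nu)-\ell(\nu)\le J(\nu),\quad
\text{and the same simple characters occur on both sides.}
\end{equation}
In particular, equality holds if $J(\nu)$ is multiplicity free.

\section{Composition factors and cohomology groups}

\subsection{Composition factors}

Let $\nu\in\PP$ be typical. If $\lv(\nu)\le0$, then $J(\nu)=0$, so
$L(\nu)=M(\nu)$ is infinite-dimensional. If $\lv(\nu)>0$, then
$J(\nu)=m(s\nu)=\ell(s\nu)$, and \eqref{pos} gives Kac's formula
\begin{equation}\label{typical}
\ell(\nu)=E(\nu).
\end{equation}

Now fix a core $\kappa$. Let $c_1<c_2<\cdots$ be the positive elements of
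$C_\kappa$. If $\kappa$ is symmetric, put $i_0=1$. Otherwise put $i_0=0$ and
$c_0=0$. For $i\ge i_0$ let $\nu_i=\nu_\kappa(c_i)$ and
$\alpha_i=\alpha_\kappa(c_i)$. We use the abbreviations
\begin{align*}
\ell_i&=\ell(\nu_i),& m_i&=m(\nu_i),& J_i&=J(\nu_i),&
X_i&=X(\nu_i,\alpha_i),\\
\bar\ell_i&=\ell(s\nu_i),&\bar m_i&=m(s\nu_i),&\bar J_i&=J(s\nu_i),&
\bar X_i&=X(s\nu_i,-s\alpha_i).
\end{align*}
A star denotes the same objects for $\kappa^*$. By Lemma~\ref{lines},
$\bar X_i=X_{\kappa^*}(-c_i)$, and the elements of $\PP$ with our central
character are the $\nu_i$, $s\nu_i$, $\nu_i^*$ and $s\nu_i^*$. If $\kappa$ is
not symmetric, then $\nu_0=s\nu_0=\nu_0^*$ and $X_0=\bar X_0^*$.
Lemma~\ref{walls} reads
\begin{equation}\label{rec}
\begin{gathered}
\bar m_i=\bar X_i+\bar X_{i+1}\quad(i\ge i_0),\qquad
m_i=X_i+X_{i-1}\quad(i>i_0),\\
m_1=X_1-\bar X_1\quad(\kappa\text{ symmetric}).
\end{gathered}
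\end{equation}
Put $Y_i=\ell_i$, except that $Y_1=\ell_1+\bar\ell_1$ when $\kappa$ is
symmetric.

\begin{theorem}\label{decomp}
\begin{itemize}
\item[(1)] For $i\ge1$ we have $\bar X_i=\bar\ell_i$, and so
$\bar m_i=\bar\ell_i+\bar\ell_{i+1}$.
\item[(2)] For $i>i_0$ the module $L(s\nu_i)$ is infinite-dimensional.
\item[(3)] If $\kappa$ is symmetric, then $m_1=\ell_1+\bar\ell_2$. Otherwise
$m_0=\ell_0+\bar\ell_1+\bar\ell_1^*$.
\item[(4)] For $i\ge i_0$ we have $X_i=Y_i+\bar\ell_{i+1}$. For $i>i_0$ we
have $m_i=\ell_i+Y_{i-1}+\bar\ell_i+\bar\ell_{i+1}$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Theorem~\ref{sum} and \eqref{rec} give
$\bar J_i=\bar m_i-\bar X_i=\bar X_{i+1}$ for $i\ge1$. So for $i\ge2$, by
\eqref{pos},
\[
0\le\bar J_{i-1}=\bar X_i=\bar m_i-\bar J_i\le\bar\ell_i .
\]
As $\bar X_i\ne0$, we get $\bar X_i=\bar\ell_i$. Then $\bar J_1=\bar\ell_2$ is
multiplicity free, so $\bar X_1=\bar m_1-\bar J_1=\bar\ell_1$ too.

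(2) If $L(s\nu_i)$ were finite-dimensional, its character would be
$s$-invariant. Then \eqref{reflect} and \eqref{rec} would give
$\bar\ell_i=s\bar X_i=X_i-m_i=-X_{i-1}$. This is impossible, because
$e^{\nu_{i-1}-\rho}$ has coefficient $1$ in $X_{i-1}$.

(3) In the symmetric case,
$J_1=\bar m_1+m_1-X_1=\bar m_1-\bar X_1=\bar\ell_2$. In the other case,
$J_0=(m_0-\bar X_0)+(m_0-\bar X_0^*)=\bar\ell_1+\bar\ell_1^*$, and the two
terms are distinct by Lemma~\ref{lines}. Both sums are multiplicity free, so
\eqref{pos} applies.

(4) For $i=i_0$ the claim follows from (3), since $X_1=m_1+\bar\ell_1$ in the
symmetric case and $X_0=m_0-\bar\ell_1^*$ in the other. Let $i>i_0$. By
induction,
\[
J_i=\bar m_i+X_{i-1}=Y_{i-1}+2\bar\ell_i+\bar\ell_{i+1}.
\]
The simple characters appearing here have distinct levels. By \eqref{pos},
$m_i=\ell_i+Y_{i-1}+r\bar\ell_i+\bar\ell_{i+1}$ with $r=1$ or $2$. Hence
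\[
E(\nu_i)=m_i-\bar m_i=\ell_i+Y_{i-1}+(r-1)\bar\ell_i .
\]
Only finite-dimensional simple modules occur in $E(\nu_i)$, so $r=1$ by (2).
Finally, $X_i=m_i-X_{i-1}=\ell_i+\bar\ell_{i+1}$.
\end{proof}

\begin{corollary}\label{euler}
We have $E(\nu_{i_0})=\ell_{i_0}-\bar\ell_{i_0}$, and
$E(\nu_i)=\ell_i+Y_{i-1}$ for $i>i_0$. The simple modules in the block of
$\{\kappa,\kappa^*\}$ are $L(s\nu_1)$ and the $L(\nu_i)$ if $\kappa$ is
symmetric. Otherwise they are the $L(\nu_i)$ and the $L(\nu_i^*)$.
\end{corollary}

\begin{proof}
The formulae follow from the theorem. Each listed module occurs in some
$E(\nu_i)$ or $E(\nu_i^*)$, so it is finite-dimensional. All other candidates
are excluded by Theorem~\ref{decomp}(2).
\end{proof}

With $\mu=\kappa-\rho_l$, and $a\ge b$ for $F(4)$, this proves
Theorem~\ref{blocks}(1). We name the dominant weights as follows:
\begin{equation}\label{names}
\begin{array}{ll}
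D_\infty:&\lambda_1+\rho=s\nu_1,\quad\lambda_2+\rho=\nu_1,\quad
\lambda_0+\rho=\nu_2,\quad\lambda_i+\rho=\nu_i\ \ (i\ge3);\\[3pt]
A_\infty^\infty:&\lambda_0+\rho=\nu_0,\quad\lambda_i^++\rho=\nu_i,\quad
\lambda_i^-+\rho=\nu_i^*\ \ (i\ge1).
\end{array}
\end{equation}

\subsection{Cohomology groups}

\begin{proof}[Proof of Theorem~\ref{bwb}]
The vanishing for $i>1$ is proved as in \cite{Ma}. Let $Q\subset G$ correspond
to $\q$. The fibre of $G/B\to G/Q$ is the flag variety of $\kk$, and $\lambda$
is dominant for $\kk$. So $\OO_\lambda^*$ has no higher direct images. The
variety underlying $G/Q$ is $\mathbb P^1$, whence $\Gamma_i(\lambda)=0$ for
$i>1$.

Put $\nu=\lambda+\rho$, and let $f$ be the sum of the characters of the
finite-dimensional composition factors of $M(\nu)$. By (B),
$\Gamma_0(\lambda)$ is the largest finite-dimensional quotient of $M(\nu)$, so
\[
\ell(\nu)\le\ch\Gamma_0(\lambda)\le f,\qquad
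\ch\Gamma_0(\lambda)-\ch\Gamma_1(\lambda)=E(\nu).
\]
If $\nu=\nu_i$ with $i>i_0$, then $f=\ell_i+Y_{i-1}=E(\nu)$ by
Theorem~\ref{decomp}. This forces $\Gamma_1(\lambda)=0$ and
$\ch\Gamma_0(\lambda)=\ell_i+Y_{i-1}$. The same applies to $\nu_i^*$. If $\nu$
is $\nu_{i_0}$ or $s\nu_{i_0}$, then $f=\ell(\nu)$ and
$E(\nu)=\ell(\nu)-\ell(s\nu)$. Hence $\Gamma_0(\lambda)=L(\nu)$ and
$\Gamma_1(\lambda)=L(s\nu)$. In the notation \eqref{names} this is the table.
\end{proof}

\section{Characters and superdimension}

\subsection{Character formulae}

\begin{proof}[Proof of Theorem~\ref{char}]
By \eqref{reflect}, \eqref{rec} and Theorem~\ref{decomp}(1), we have
$sX_i=\bar X_i-\bar m_i=-\bar\ell_{i+1}$ for $i\ge i_0$. So
Theorem~\ref{decomp}(4) gives
\begin{equation}\label{BL}
Y_i=X_i+sX_i=\frac1R\sum_{w\in W}\sgn(w)\,
w\Big(\frac{e^{\nu_i}}{1+e^{-\alpha_i}}\Big).
\end{equation}
Applied to $\kappa$ and $\kappa^*$, this covers all non-special weights,
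including both choices of $\alpha$ at level zero. For the special weights, use
$\ell_1=\frac12(Y_1+E(\nu_1))$ and
$\bar\ell_1=\frac12(\bar X_1+s\bar X_1)$. The latter holds because
$\bar X_1=\bar\ell_1$ is the character of a finite-dimensional module.
\end{proof}

\begin{remark}\label{correction}
The arXiv version of \cite{Ma} states the formula with
$u_\lambda=\frac12(2+e^{-\alpha})$ for both special weights. This cannot hold
for $\lambda_1$. There the expression equals
\[
\bar\ell_1+\tfrac12E(s\nu_1)=\tfrac32\ch L_{\lambda_1}-\tfrac12\ch L_{\lambda_2},
\]
and with $-\alpha$ in place of $\alpha$ it equals $-\ch L_{\lambda_2}$. Also,
with the definitions of $D_0$ and $D_1$ given there, the prefactor
$D_1e^{\rho}/D_0$ should be read as $D_1e^{-\rho}/D_0=1/R$.
\end{remark}

\subsection{Superdimension formulae}

Let $\varphi$ be the substitution $e^\xi\mapsto(-q)^{-\lv(\xi)}$,
$\xi\in\Lambda$. The series $m(\nu)$, $X(\nu,\alpha)$ and $\ell(\nu)$ have
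finitely many terms of each level, so $\varphi$ takes them to Laurent series
in $q$. When $\varphi(f)$ is a rational function regular at $q=1$, let
$\sdim f$ be its value there. This is additive in $f$. On characters of
modules in $\F$ it is the superdimension.

\begin{lemma}\label{sdimX}
We have $\sdim m(\nu)=0$ and $\sdim X_\kappa(c)=\sigma_\kappa(c)\,d_\kappa$.
\end{lemma}

\begin{proof}
For $\nu\in\PP$ the isomorphism $M(\nu)\cong U(\uu^-)\otimes V$ gives
\[
\varphi(m(\nu))=(-q)^{-\lv(\nu-\rho)}\,\frac{(1-q)^N}{1-q^2}\,D(\nu).
\]
Both sides are alternating in $\nu$ under $W_\kk$, so this holds on all of
$\rho+\Lambda$. It vanishes at $q=1$. For $\nu=\nu_\kappa(c)$ and
$\alpha=\alpha_\kappa(c)$ we obtain
\[
\varphi(X_\kappa(c))=\frac{(-q)^{-\lv(\nu-\rho)}}{1+q}\,(1-q)^{N-1}
\sum_{n\ge0}D(\nu-n\alpha)\,q^n .
\]
If $h(n)$ is a polynomial of degree $r$ with leading coefficient $h_r$, then
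$(1-q)^{r+1}\sum_{n\ge0}h(n)q^n$ is a polynomial with value $r!\,h_r$ at
$q=1$. By \eqref{weyl},
\[
D(\nu-n\alpha)=\sgn p_\kappa(c)\cdot\frac{2d_\kappa}{(N-2)!}\,p_\kappa(c-n),
\]
and $p_\kappa$ is monic of degree $N-2$. Hence
$\sdim X_\kappa(c)=(-1)^{\lv(\nu-\rho)+N}\sgn p_\kappa(c)\,d_\kappa$. The
exponent is $c+11$ for $F(4)$ and $c+\frac{19}2$ for $G(3)$. In both cases it
is congruent to $\lceil c\rceil-1$ modulo $2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sdim}]
The typical case follows from \eqref{typical} and Lemma~\ref{sdimX}. By
\eqref{BL} and \eqref{reflect}, $Y_i=X_i+\bar X_i-\bar m_i$. We have
$\sigma_{\kappa^*}(-c_i)=\sigma_\kappa(c_i)$ and $d_{\kappa^*}=d_\kappa$, so
\begin{equation}\label{sign}
\sdim Y_i=2\sigma_\kappa(c_i)\,d_\kappa .
\end{equation}
This settles the non-special weights.

Let $\kappa$ be symmetric. Then $\bar\ell_1=\bar X_1$ and
$\ell_1=Y_1-\bar\ell_1$ both have superdimension
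$\sigma_\kappa(c_1)d_\kappa$. The polynomial $p_\kappa$ is positive
immediately to the right of $0$; for $F(4)$ it is $c^2(c^2-a^2)(c^2-4a^2)$.
Its roots in $(0,c_1)$ are the $\lceil c_1\rceil-1$ points of $\LL$ in that
interval, and they are simple. Thus $\sigma_\kappa(c_1)=1$.
\end{proof}

\section{Indecomposable modules}\label{sec:ind}

\subsection{Projective modules and quivers}

Let $u,v,w$ denote vertices of the tree of an atypical block, labelled as in
\eqref{names}, and write $u\sim v$ for adjacency.

\begin{lemma}\label{proj}
The module $P_u$ has socle $L_u$, and its radical layers are $L_u$,
$\bigoplus_{v\sim u}L_v$, $L_u$.
\end{lemma}

\begin{proof}
Apply (C) and Corollary~\ref{euler}. For $i\ge1$ the projective cover of
$L(\nu_i)$ has character $E(\nu_i)+E(\nu_{i+1})$, and likewise for
$\kappa^*$. The remaining projective cover has character $E(\nu_2)-E(\nu_1)$
in a symmetric block and $E(\nu_1)+E(\nu_1^*)$ in a non-symmetric one. In
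every case
\begin{equation}\label{cartan}
\ch P_u=2\ch L_u+\sum_{v\sim u}\ch L_v .
\end{equation}
The dual of $P_u$ is an indecomposable projective module with the same
character, so it is $P_u$ by \eqref{cartan}. Hence $\soc P_u=L_u$, and
$H=\rad P_u/\soc P_u$ is self-dual and multiplicity free. Every simple
submodule of $H$ is then also a quotient, and splits off because it has
multiplicity one. So $H$ is semisimple. Finally, $\rad P_u$ is not semisimple,
since it has simple socle and $H\ne0$.
\end{proof}

Thus $\dim\Ext^1(L_u,L_v)$ is $1$ if $u\sim v$ and $0$ otherwise. This proves
Theorem~\ref{blocks}(2).

\subsection{Relations and equivalence of blocks}

\begin{proof}[Proof of Theorem~\ref{relations} and Theorem~\ref{blocks}(3)]
By \eqref{cartan}, $\End(P_u)$ is spanned by the identity and a map $z_u$ onto
the socle. For $v\ne u$ the space $\Hom(P_v,P_u)$ is zero unless $v\sim u$,
when it is spanned by one map $f_{uv}$. This gives relation (i), since a tree
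has no triangles.

The image of $f_{uv}$ contains the socle of $P_u$. As $P_u$ is projective,
$z_u$ factors through $f_{uv}$. So $f_{uv}f_{vu}$ is a non-zero multiple of
$z_u$. Start at one vertex and move outwards along the tree. On passing from
$u$ to a new vertex $v$, rescale $f_{vu}$ so that $f_{uv}f_{vu}=z_u$, and then
rescale $z_v$ so that $f_{vu}f_{uv}=z_v$. Now relation (ii) holds.

Every edge has an end with a second neighbour, so (i) and (ii) kill all paths
of length three. The path algebra modulo these relations is therefore spanned
by the vertices, the arrows, and one loop at each vertex. These elements map
to a basis of $\bigoplus_{u,v}\Hom(P_u,P_v)$, so the two algebras are
isomorphic. The relations are unchanged by reversing arrows, and the functor
$\bigoplus_u\Hom(P_u,-)$ gives the stated equivalence. In particular, blocks
with the same tree are equivalent. Blocks with different trees have different
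quivers and are not equivalent.

Let $M$ be indecomposable. If some loop $z_u$ acts non-trivially on the
corresponding representation, then some map $P_u\to M$ is non-zero on the
socle. This map is injective, and $P_u$ is an injective module, so
$M\cong P_u$. Otherwise all paths of length two act by zero. Colour the
vertices alternately black and white, and choose a complement to $\rad M$ at
each vertex. The complements at the vertices of one colour, together with the
radical at the vertices of the other, form a direct summand. So $M$ is a
representation of the tree with one of its two alternating orientations. Only
the simple modules arise from both orientations.

Every finite connected subgraph of the tree is a Dynkin diagram of type $A$ or
$D$. By Gabriel's theorem \cite{Ga}, the dimension vector is a bijection from
the indecomposable representations of either orientation to the positive
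roots. This gives the list. It contains finitely many modules of each
dimension vector, so the block is tame.
\end{proof}

\end{document}
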